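\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\h}{\hbox}
\newcommand{\q}{\quad}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\skn}{\par\smallskip\noindent}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\HH}{{\mathbf H}_{\bullet}}
\newcommand{\KK}{{\mathbf K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
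\newcommand{\ep}{\varepsilon}
\newcommand{\DR}{{\rm DR}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\MHM}{{\rm MHM}}
\newcommand{\Ob}{{\rm Ob}}
\newcommand{\Spc}{{\rm Sp}}
\newcommand{\rk}{{\rm rk}\,}
\newcommand{\spr}{{\rm sp}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\begin{document}
\title[Hirzebruch-Milnor classes and obstruction theories]
{Spectral Hirzebruch-Milnor classes and\\ virtual Hodge numbers of schemes\\ with a perfect obstruction theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Maxim, Saito and Sch\"urmann expressed the difference between the virtual and the actual Hirzebruch class of a projective hypersurface through spectral classes of vanishing cycles on iterated hyperplane sections. We extend their formula to every quasi-projective scheme with a perfect obstruction theory, and to morphisms with such a theory and arbitrary mixed Hodge modules as coefficients. Neither global equations nor a smoothing are needed. If the scheme is projective and its obstruction sheaf is globally generated, the virtual class comes from a single mixed Hodge module. This gives virtual Hodge numbers, which satisfy the K\"ahler symmetries and agree with the Hodge numbers of every smoothing. Without global generation, the only linear combinations of Hodge numbers having a deformation invariant virtual extension are those given by the $\chi_y$-genus.
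\end{abstract}
\maketitle
\centerline{\bf Introduction}
\bsn
Let $X$ be a quasi-projective complex scheme with a {\it perfect obstruction theory} $E\to\LL_X$, see \cite{BF}. Thus $E$ is a perfect complex of amplitude $[-1,0]$, and the morphism to the cotangent complex is bijective on ${\mathcal H}^0$ and surjective on ${\mathcal H}^{-1}$. Put
$$\Ob:={\mathcal E}xt^1(E,\OO_X),\q\q\Si:={\rm Supp}\,\Ob.$$
Outside $\Si$ the scheme is smooth and $E=\Omega_X^1$. A local complete intersection has the obstruction theory $E=\LL_X$, for which $\Si={\rm Sing}\,X$. The zero scheme of a section of a vector bundle on a smooth variety has one, whatever its dimension. So do many moduli spaces, which come without global equations.
\sk
Let $\HH(X)$ denote rational Chow groups or even Borel-Moore homology. It contains the coefficients of the Hirzebruch class $T_{y*}(X)$ of \cite{BSY} and those of the {\it virtual} class
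$$T^{\,\vir}_{y*}(X):=td_{(1+y)*}\bigl(\La_y[E]\cdot[\OO_X^{\vir}]\bigr),$$
see (1.1) and (2.1) for the notation. For projective $X$ their degrees are the Hodge-theoretic $\chi_y$-genus and the virtual $\chi_y$-genus of Fantechi and G\"ottsche \cite{FG}.
\sk
Maxim, Saito and Sch\"urmann \cite[Theorem 1]{MSS2} computed the difference of the two classes when $X$ is a hypersurface in a projective manifold, defined by a section of a positive power $L^m$ of a very ample line bundle. They deform $X$ step by step to a smooth hypersurface. In our situation there is usually no such deformation, and no function whose vanishing cycles could be taken.
\sk
We construct a substitute in (2.2). For every surjection $V\to\Ob$ from a vector bundle, there is a distinguished triangle of mixed Hodge modules on the total space of $V$
$$\Q_{h,V}\to\Spc_V\to\Phi_V\buildrel{+1}\over\to,
\leqno(1)$$
with an action $T_s$ of finite order, and $\Phi_V$ is supported over $\Si$. If $X$ is the zero scheme of a section $s$ of a vector bundle $G$ and $V=G|_X$, then $\Spc_V$ is the nearby cycle complex of the family $\{s=tv\}\subset G\times\C$, and $T_s$ is the semisimple part of its monodromy.
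\sk
Let $L$ be very ample on $X$. Choose an integer $m\ne0$ such that $\Ob\otimes L^{-m}$ is generated by a finite dimensional space $W$ of sections. {\it Every sufficiently negative $m$ will do.} Take a general basis $\xi_0,\dots,\xi_r$ of $W$ and general hyperplanes $s'_1,s'_2,\dots\in\Gamma(X,L)$. Put
$$\Si^{\circ}_j:=\Si\cap\{s'_1=\cdots=s'_j=0,\,\,s'_{j+1}\ne0\},\q\q\iota_j:\Si^{\circ}_j\into\Si.$$
With $V=L^m\otimes W$ and $k\in[0,r]$, define
$$\aligned\tau_{j,k}:\Si_j^{\circ}\times\C^k\to V,&\q(x,b)\mapsto s'_{j+1}(x)^m\otimes(\xi_0+b_1\xi_1+\cdots+b_k\xi_k),\\ \varphi_{j,k}&:=(pr_1)_*\tau_{j,k}^*\Phi_V\in D^b\MHM(\Si_j^{\circ}).\endaligned$$
Write $(\iota_j)_?$ for $(\iota_j)_!$ if $m>0$, and for $(\iota_j)_*$ if $m<0$.
\sk
Set $u:=-y$. We define universal coefficients $c_{j,k}\in\Z[u^{1/|m|}]$ by
$$\sum_{j\ges0}c_{j,k}\,\eta^j=\frac{R_m(\eta)^k}{1-\theta_m\eta},
\leqno(2)$$
where
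$$\theta_m:=\frac{u^{1/m}-u}{u^{1/m}-1},\q\q R_m(\eta):=\frac{(1-u\eta)^m-(1-\eta)^m}{(1-u\eta)^m-u(1-\eta)^m}.$$
Cancelling a factor $1-u$ shows that $R_m\in\eta\,\Z[u][[\eta]]$. As in \cite{MSS2}, we denote the spectral Hirzebruch class by $T^{\,\spr}_{u*}$, and by $[\,\cdot\,]^{\rm int}$ the linear map $u^{\beta}\mapsto u^{\lfloor\beta\rfloor}$.
\msn
{\bf Theorem~1.} {\it There is a class $M_y(X)\in\HH(\Si)[y]$, depending only on $X$ and its obstruction theory, such that
$$T^{\,\vir}_{y*}(X)-T_{y*}(X)=(i_{\Si})_*M_y(X),
\leqno(3)$$
where $i_{\Si}:\Si\into X$. For all choices as above we have}
$$M_y(X)=\sum_{j=0}^{\dim\Si}\,\sum_{k=0}^{r}\,\Bigl[\,T^{\,\spr}_{u*}\bigl((\iota_j)_?\,\varphi_{j,k},T_s\bigr)\cdot c_{j,k}\Bigr]^{\rm int}.
\leqno(4)$$
\ms
For a hypersurface of degree $m>0$ we can take $r=0$. Since $c_{j,0}=\bigl(-\sum_{i=1}^{m-1}u^{i/m}\bigr)^j$, formula (4) is then exactly \cite[Theorem 1]{MSS2}, see (2.6). For arbitrary $X$ we can take $m=-1$ after replacing $L$ by a power. In that case $c_{j,k}=(-1)^k\binom{j}{k}(1-y)^{j-k}$, and only ordinary Hirzebruch classes occur.
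\sk
There is also a relative version, with coefficients, in the Grothendieck group $K_0$ of coherent sheaves. Let $f:X\to Y$ be a morphism of quasi-projective schemes with a perfect obstruction theory $E\to\LL_{X/Y}$, and let $f^!:K_0(Y)\to K_0(X)$ be the virtual pull-back \cite{Qu}. The objects $\Ob$, $\Si$, and $\Phi_V(\M)$, $\varphi_{j,k}(\M)$ for $\M\in D^b\MHM(Y)$, are defined in the same way. The following computes the defect of the Verdier-Riemann-Roch formula for the Hodge-Chern class $\DR_y$.
\msn
{\bf Theorem~2.} {\it The class
$$M_f(\M):=\sum_{j,k}\,\Bigl[\,\DR^{\spr}_u\bigl[(\iota_j)_?\,\varphi_{j,k}(\M),T_s\bigr]\cdot c_{j,k}\Bigr]^{\rm int}\in K_0(\Si)[y,y^{-1}]
\leqno(5)$$
is independent of $L$, $m$, $W$ and the general choices, and}
$$\La_y[E]\cdot f^!\DR_y[\M]-\DR_y[f^*\M]=(i_{\Si})_*M_f(\M).
\leqno(6)$$
\ms
These formulas involve only the alternating sums of Hodge numbers that form $\chi_y$. When $\Ob$ itself is globally generated, we obtain the individual Hodge numbers. By a {\it smoothing} of $(X,E)$ we mean a projective morphism $\Xc\to S$ to a smooth pointed curve $(S,0)$, with a perfect obstruction theory that restricts to $(X,E)$ over $0$ and has zero obstruction sheaf over $S\setminus\{0\}$. Flatness is not required.
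\msn
{\bf Theorem~3.} {\it Assume that $X$ is projective, $E$ has rank $d$, and $\Ob$ is globally generated. Put $V=X\times\Gamma(X,\Ob)$. For a general $\xi\in\Gamma(X,\Ob)$, set
$$\psi_{\xi}:=\Spc_V|_{X\times\{\xi\}},\q\q h^{p,q}_{\vir}:=\dim\Gr_F^pH^{p+q}(X,\psi_{\xi}).$$
{\rm(i)} $\psi_{\xi}[d]$ is a mixed Hodge module, and $\DR_y[\psi_{\xi}]=\La_y[E]\cdot[\OO_X^{\vir}]$. In particular $\sum_{p,q}(-1)^qh^{p,q}_{\vir}\,y^p$ is the virtual $\chi_y$-genus.
\skn
{\rm(ii)} The hard Lefschetz theorem holds for $H^{\bullet}(X,\psi_{\xi})$ with center $d$. We have $h^{p,q}_{\vir}=h^{q,p}_{\vir}=h^{d-p,d-q}_{\vir}$, and these numbers vanish unless $p,q\in[0,d]$.
\skn
{\rm(iii)} For every smoothing of $(X,E)$, the Hodge numbers of the general fiber are the $h^{p,q}_{\vir}$.}
\ms
The section $\xi$ need not come from a deformation of $X$, even to first order. It is unrelated to the smoothing in (iii). Hence we get the following, with no assumption on the deformation space of $X$.
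\msn
{\bf Corollary~1.} {\it Let $X$ be a projective local complete intersection of pure dimension such that ${\mathcal E}xt^1(\LL_X,\OO_X)$ is globally generated. Then all flat projective smoothings of $X$ have the same Hodge numbers.}
\ms
Theorem~3 needs a hypothesis on $\Ob$, since the zero section of $\OO_{\PP^1}(-1)$ has $d=0$ and virtual genus $-1$. In the generality of Theorem~1, the genus $\chi_y$ is the best possible invariant in the following sense.
\msn
{\bf Proposition~1.} {\it A linear combination of the Hodge numbers of projective manifolds of dimension $d$ extends to a deformation invariant of projective schemes with a perfect obstruction theory of rank $d$ if and only if it is a linear combination of the coefficients of $\chi_y$.}
\ms
Earlier work on Hirzebruch-Milnor classes concerns local complete intersections. Fibers of functions are treated in \cite{CMSS}, and projective complete intersections in \cite{MSS1}. In \cite{CCMS} the zero scheme of a regular section is reduced to a hypersurface in a projective bundle, which gives a formula by vanishing cycles when the tautological bundle is very ample. Classes of Hirzebruch-Milnor type are defined for arbitrary hypersurfaces in \cite{MSY} and for local complete intersections in \cite{DMO}, in order to study minimal exponents.
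\sk
The use of Verdier specialization for Milnor classes goes back to Sch\"urmann \cite{Sch1}, who treated Chern classes and regular embeddings. It is also the basis of \cite{DMO}. We combine it with the cones of \cite{BF}, \cite{LT}. Virtual and topological Euler numbers are discussed in \cite{JT}, and Kinjo \cite{Ki} relates virtual fundamental classes of derived schemes to vanishing cycles. For normal crossing varieties with a logarithmic structure, a limit mixed Hodge structure without a smoothing was constructed by Steenbrink \cite{St}. We keep $X$ quasi-projective throughout, and make no claim about stacks.
\sk
Section~1 computes Hodge-Chern classes of monodromic modules. Section~2 constructs the triangle (1) and proves Theorems~1 and 2. Section~3 contains the proofs of Theorem~3 and Proposition~1.
\bs\bs
\vbox{\centerline{\bf 1. Hodge-Chern classes on vector bundles}
\bsn
After recalling the facts we need, we compute the classes obtained by restricting a monodromic module to a rational section of a line bundle.}
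\msn
{\bf 1.1.~Hodge-Chern classes.} Mixed Hodge modules \cite{Sa1}, \cite{Sa2} on a scheme $Z$ are those on its reduction. The constant one is $\Q_{h,Z}$. Restriction means $*$-pull-back, and the nearby cycle functor $\psi$ is not shifted. Put $\KK(Z):=K_0(Z)((u))$ with $u=-y$. For a vector bundle $G$, the class $\La_y[G]:=\sum_p[\La^pG]\,y^p$ acts invertibly on $\KK(Z)$, and so does $1-u$. For $\M\in D^b\MHM(Z)$, set
$$\DR_y[\M]:=\sum_{i,p}(-1)^i\bigl[{\mathcal H}^i\Gr_F^p\DR(\M)\bigr]u^p,\q T_{y*}(\M):=td_{(1+y)*}\DR_y[\M].$$
Here $td_{(1+y)*}$ is the Todd class transformation followed by $(1+y)^{-k}$ in dimension $k$. By definition $T_{y*}(Z)=T_{y*}(\Q_{h,Z})$.
\sk
Suppose $T_s$ acts on $\M$ with finite order. For $a\in(0,1]$, let $\M_a$ be the summand on which $T_s=e^{-2\pi ia}$. It has coefficients in a cyclotomic subfield of $\C$, and we allow such coefficients from now on. The spectral classes of \cite[1.3]{MSS2} are
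$$\DR^{\spr}_u[\M,T_s]:=\sum_a u^{1-a}\,\DR_y[\M_a],\q\q T^{\,\spr}_{u*}:=td_{(1+y)*}\DR^{\spr}_u.$$
\sk
We use four known formulas. For $\pi$ proper, $g$ smooth, and $i$ the inclusion of a principal divisor $\{t=0\}$, we have
$$\DR_y[\pi_*\M]=\pi_*\DR_y[\M],
\leqno(1.1.1)$$
$$\DR_y[g^*\M]=\La_y[\Omega_g^1]\cdot g^*\DR_y[\M],
\leqno(1.1.2)$$
$$(1-u)\,\DR_y[\psi_t\M]=i^!\DR_y[\M],
\leqno(1.1.3)$$
see \cite{Sch2} for the first two and \cite{Sch3} for the third. On $K_0$, a superscript $!$ denotes a Gysin map. Next let $Z$ be smooth, $D$ a divisor with simple normal crossings, and $\Vc$ a polarizable variation of Hodge structure on $Z\setminus D$ with quasi-unipotent local monodromies. Let $\Vc^{>0}$ be its Deligne extension with eigenvalues of the residues in $(0,1]$. By \cite[Proposition 3.11]{Sa2} (see also \cite[1.4.5]{MSS2}), the zero extension satisfies
$$\DR_y[j_!\Vc]=\La_y[\Omega_Z^1(\log D)]\cdot\sum_p\,[\Gr_F^p\Vc^{>0}]\,u^p.
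\leqno(1.1.4)$$
Proper direct images of such modules generate the Grothendieck group of mixed Hodge modules, by stratification and resolution of singularities.
\msn
{\bf 1.2.~Classes on the base.} Let $p:V\to Z$ be a vector bundle with zero section $0$. The map $0^!$ is the inverse of $p^*:K_0(Z)\to K_0(V)$. For $\Nc\in D^b\MHM(V)$, put
$$\gamma_V(\Nc):=\La_y[V^{\vee}]^{-1}\cdot0^!\DR_y[\Nc]\in\KK(Z).$$
If $g:V'\to V$ is a surjection of vector bundles, then (1.1.2) gives
$$\gamma_V(p^*\M)=\DR_y[\M],\q\q\gamma_{V'}(g^*\Nc)=\gamma_V(\Nc).
\leqno(1.2.1)$$
If $V=Z\times W$ is trivial, then
$$\gamma_V(\Nc)=\DR_y[\Nc|_{Z\times\{\xi\}}]\q\h{for general}\,\,\,\xi\in W.
\leqno(1.2.2)$$
To see this, note that $\xi^!=0^!$, since both are inverse to $p^*$. Take for $\Nc$ a proper direct image of a module as in (1.1.4). On the smooth variety carrying that module, the fiber over a general $\xi$ is smooth, transversal to $D$, and has trivial normal bundle. So (1.2.2) follows from (1.1.1) and (1.1.4).
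\msn
{\bf 1.3.~Descent.} Let $\rho:Z'\to Z$ be a torsor under a vector bundle. Then $\rho^*$ is bijective on $K_0$. It is fully faithful on $D^b\MHM$, and $\rho^*\rho_*\Nc\to\Nc$ is an isomorphism whenever the cohomology sheaves of $\Nc$ are locally constant on each fiber. Indeed, the adjunction morphisms can be tested on the underlying complexes, where \cite[Proposition 2.7.8]{KS} applies. In this case we say that $\Nc$ {\it descends} to $\rho_*\Nc$.
\sk
A complex on a cone is {\it monodromic} if its cohomology sheaves are locally constant on the $\C^*$-orbits. We say that it has {\it type} $a\in(0,1]$ if the monodromy along the orbits has the single eigenvalue $e^{-2\pi ia}$. For the class $z$ of a line bundle, put
$$\eta(z):=\frac{1-z}{1-uz},\q\q\kappa(z):=\frac{1-u}{1-uz}.$$
These satisfy
$$1-\eta(z)=z\,\kappa(z),\q\q1-u\,\eta(z)=\kappa(z).
\leqno(1.3.1)$$
\msn
{\bf Proposition~1.4.} {\it Let $L_1,L_2$ be globally generated line bundles on a variety $B$. Put $z_i:=[L_i^{-1}]$ and $A:=L_1^{m_1}\otimes L_2^{m_2}$ with $m_i\in\Z$. Let $\Nc\in D^b\MHM(A)$ be monodromic of type $a$ and zero on the zero section, and set
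$$\ep(\Nc):=(1-u)^{-1}\,0^!\DR_y[\Nc]\in\KK(B).$$
Let $B'\subset B$ be cut out by $j_1$ general sections of $L_1$ and $j_2$ general sections of $L_2$. Let $s_i$ be a further general section of $L_i$, with divisor $H_i$. Pull $\Nc$ back to $B'\setminus(H_1\cup H_2)$ by $s_1^{m_1}s_2^{m_2}$. Extend the result across $H_2$ and then across $H_1$, each time by a direct image of type $!$ or $*$. Put $n_i:=\lceil m_ia\rceil-1$ in the first case and $n_i:=\lfloor m_ia\rfloor$ in the second. Then the class $\DR_y$ of this complex in $\KK(B)$ is}
$$\prod_{i=1,2}\eta(z_i)^{j_i}\,\kappa(z_i)\,z_i^{-n_i}\cdot\ep(\Nc).
\leqno(1.4.1)$$
\msn
{\it Proof.} Both sides are additive in $\Nc$, and commute with proper direct images along the base. Off the zero section, $\Nc$ is constructible for a stratification pulled back from $B$. So we may assume that $B$ is smooth and that $\Nc$ is the zero extension of a polarizable variation $\Vc$. It is defined on the complement of the zero section over $B\setminus D$, where $D$ has simple normal crossings.
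\sk
On a fiber $\C^*$ the monodromy of $\Vc$ is semisimple, hence scalar, and the Hodge filtration is flat by the theorem of the fixed part \cite{Schm}. Trivialize $A$ locally, with fiber coordinate $v$. Then $\Vc$ is the exterior product of a variation $\Vc'$ on the base and the rank one connection generated by $v^a$. It follows that
$$\G:={\rm Ker}\,(v\partial_v-a)\subset\Vc^{>0}$$
is a filtered vector bundle on $B$, locally equal to $\Vc'^{\,>0}$, and that $\Vc^{>0}$ is its pull-back. The logarithmic cotangent bundle of $A$ restricts on the zero section to an extension of $\OO_B$ by $\Omega^1_B(\log D)$. Thus (1.1.4) gives
$$\ep(\Nc)=\La_y[\Omega^1_B(\log D)]\cdot\sum_p\,[\Gr_F^p\G]\,u^p.$$
\sk
By Bertini's theorem $B'$ is smooth, and $D+H_1+H_2$ has normal crossings on it. Substitute $v=s_1^{m_1}s_2^{m_2}$. The resulting connection on $\G|_{B'}$ has the same residues as before along $D$, and the scalar residue $m_ia$ along $H_i$. Its Deligne extension is therefore $\G\bigl(\sum_i(\lceil m_ia\rceil-1)H_i\bigr)|_{B'}$. In (1.1.4), cutting by a section of $L_i$ contributes the factor $\eta(z_i)$. Allowing a logarithmic pole along $H_i$ adds $1-z_i$ to the class of the cotangent bundle, and so contributes $\kappa(z_i)$. This proves (1.4.1) when both extensions are of type $!$.
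\sk
If $m_ia\notin\Z$, the two extensions across $H_i$ agree, and so do the two values of $n_i$. If $m_ia\in\Z$, the variation continues across $H_i$. Let $\M'$ be the complex obtained by using this continuation. It is locally a product in the direction transversal to $H_i$. So the extensions of type $!$ and $*$ have the classes
$$[\M']-[\M'|_{H_i}]\q\h{and}\q[\M']-[\M'|_{H_i}(-1)].$$
By (1.1.4) their Hodge-Chern classes are $\DR_y[\M']$ multiplied by $1-\eta(z_i)$ and by $1-u\,\eta(z_i)$ respectively. By (1.3.1), passing from $!$ to $*$ multiplies the class by $z_i^{-1}$, as required. Proposition~(1.4) follows.
\bs\bs
\vbox{\centerline{\bf 2. Proofs of Theorems~1 and 2}
\bsn
We transport the Verdier specialization to any vector bundle mapping onto the obstruction sheaf, and then compute its class in two ways.}
\msn
{\bf 2.1.~Cones.} Let $f:X\to Y$ and $E$ be as in Theorem~2. Factor $f$ into a closed embedding $X\into P$, with ideal $I$, and a smooth morphism $\pi:P\to Y$. Let $C$ be the normal cone of $X$ in $P$, and put $T:=T_{P/Y}|_X$. Since $X$ is quasi-projective, the obstruction theory is represented by a morphism of complexes
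$$\phi:[E^{-1}\to E^0]\to[I/I^2\to T^{\vee}]$$
with $E^{-1},E^0$ locally free. Let $\delta:E_0\to E_1$ be the dual complex. The bundle $T$ acts on $C$ by translations, and
$$\rho:C\times_XE_0\to E_1,\q\q(c,e)\mapsto\phi^{\vee}(c)+\delta(e),$$
is a $T$-torsor over a closed subcone $C_1\subset E_1$, see \cite{BF}, \cite{GP}. Let $pr:C\times_XE_0\to C$ be the projection.
\sk
Let $\Pc:={\rm Spec}_P\bigoplus_{k\in\Z}I^kt^{-k}$ be the deformation to the normal cone, where $I^k=\OO_P$ for $k\les0$. We have $\{t=0\}=C$ and $\{t\ne0\}=P\times\C^*$. The specialization $sp:K_0(P)\to K_0(C)$ is obtained by pulling a class back to $P\times\C^*$, extending it arbitrarily to $\Pc$, and applying the Gysin map of $C$. The virtual pull-back is
$$f^!=0_{E_1}^!\circ(\rho^*)^{-1}\circ pr^*\circ sp\circ\pi^*.
\leqno(2.1.1)$$
If $Y$ is a point, then $f^!1=0^![\OO_{C_1}]$ is the virtual structure sheaf $[\OO_X^{\vir}]$. We put $\La_y[E]:=\La_y[E^0]/\La_y[E^{-1}]$.
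\msn
{\bf 2.2.~Construction.} Call a complex on $C$ {\it invariant} if its cohomology sheaves are locally constant on the $T$-orbits. For such a complex $\F$, the pull-back $pr^*\F$ descends along $\rho$ by (1.3). We denote the result, extended by zero to $E_1$, by $\F_{E_1}$. It is constant along the cosets of $\delta(E_{0,x})$ in each fiber $E_{1,x}$.
\sk
Let $V\to\Ob={\rm Coker}\,\delta$ be a surjection from a vector bundle. Choose a vector bundle $V'$ mapping onto the coherent sheaf $V\times_{\Ob}E_1$. Then $V'$ maps onto both $V$ and $E_1$. The fibers of $V'\to V$ are sent into the cosets just mentioned. So the pull-back of $\F_{E_1}$ to $V'$ descends to a complex $\F_V$ on $V$. This is functorial in $\F$.
\sk
Now let $\Spc(\M)$ be the Verdier specialization of $\pi^*\M$, that is, $\psi_t$ of its pull-back to $\Pc$, see \cite{Ve}, \cite[2.30]{Sa2}. We claim that it is invariant. Analytically locally, $P$ is the product of $Y$ with a polydisk with coordinates $x=(x_1,\dots,x_n)$. For $b\in\C^n$, consider the substitution $x\mapsto x+tb$. For $g\in I$ we have
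$$g(x+tb)/t\equiv g(x)/t+\textstyle\sum_ib_i\,\partial g/\partial x_i\mod t.
\leqno(2.2.1)$$
So the substitution extends to a holomorphic family of automorphisms of $\Pc$ near $C$, over $Y\times\C$. These induce the translations of $C$. As $\psi_t$ commutes with smooth pull-back, the claim follows. We define
$$\Spc_V(\M):=\Spc(\M)_V.$$
It inherits the semisimple part $T_s$ of the monodromy of $\psi_t$.
\sk
The group $\C^*$ acts on $\Pc$ over $P$, by homotheties on $C$ and with weight $-1$ on $t$. Hence $\Spc(\M)$ is monodromic, and its monodromy along the orbits is that of $\psi_t$. Its restriction to the vertex is $f^*\M$, with trivial $T_s$, see \cite{Ve}. All maps in our construction are equivariant. So $\Spc_V(\M)_a$ is monodromic of type $a$, and
$$p_*\Spc_V(\M)=0^*\Spc_V(\M)=f^*\M,$$
where $p:V\to X$ is the projection. Define $\Phi_V(\M)$ by the triangle
$$p^*f^*\M\to\Spc_V(\M)\to\Phi_V(\M)\buildrel{+1}\over\to,
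\leqno(2.2.2)$$
whose first morphism is the adjunction. Then $\Phi_V(\M)$ vanishes on the zero section. It also vanishes over $X\setminus\Si$, because there $\delta$ is surjective and $\Spc_V(\M)$ is constant on the fibers. For $Y$ a point and $\M=\Q_h$, this is the triangle (1).
\msn
{\bf Lemma~2.3.} {\it Up to an isomorphism compatible with $T_s$, the complex $\Spc_V(\M)$ depends only on $\M$, the obstruction theory, and $V\to\Ob$. The class
$$\gamma_{V|_{\Si}}\bigl(\Phi_V(\M)\bigr)\in\KK(\Si)
\leqno(2.3.1)$$
does not depend on $V$ either.}
\msn
{\it Proof.} Let $g:V''\to V$ and $g':V''\to E_1$ be any morphisms of vector bundles which agree in $\Ob$. The pull-back of $\F_{E_1}$ to $V'\oplus V''$ descends to $V$. Restricting to the two summands, we get
$$g^*\F_V\cong g'^{\,*}\F_{E_1}.
\leqno(2.3.2)$$
In particular the choice of $V'$ is irrelevant. Any two choices in (2.1) are connected by changes of the following three kinds.
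\sk
(a) Replace $P$ by a scheme $P'\supset X$ smooth over $P$. Then $\Pc'\to\Pc$ is smooth, so the new specialization is the pull-back of the old one. The new $\rho$ factors through the old one, and the complex on $E_1$ is unchanged.
\sk
(b) Change $\phi$ by a homotopy $h:E^0\to I/I^2$. Then $\rho$ is composed with the automorphism $(c,e)\mapsto(c,e+h^{\vee}(c))$, which commutes with $pr$.
\sk
(c) Compose $\phi$ with a quasi-isomorphism $E'^{\,\bullet}\to E^{\bullet}$. The dual map $E_1\to E'_1$ is bijective on the cokernels at each point, so the inverse image of $C'_1$ is $C_1$. The pull-back of $\F_{E'_1}$ is then $\F_{E_1}$, since both give $pr^*\F$ on $C\times_XE_0$. Now apply (2.3.2).
\sk
Finally, (1.2.1) shows that the classes (2.3.1) for $V$, $V'$ and $E_1$ coincide. This proves Lemma~(2.3).
\msn
{\bf Proposition~2.4.} {\it We have $\gamma_V\bigl(\Spc_V(\M)\bigr)=\La_y[E]\cdot f^!\DR_y[\M]$ in $\KK(X)$.}
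\msn
{\it Proof.} By (1.2.1) we may take $V=E_1$. The projection $P\times\C^*\to Y$ is smooth. So (1.1.2--3) give, after cancelling $1-u$,
$$\DR_y[\Spc(\M)]=\La_y[T^{\vee}]\cdot sp\,\pi^*\DR_y[\M].$$
Apply (1.1.2) to both sides of $\rho^*\Spc_{E_1}(\M)=pr^*\Spc(\M)$. We obtain
$$\La_y[T^{\vee}]\cdot\rho^*\DR_y[\Spc_{E_1}(\M)]=\La_y[E^0]\,\La_y[T^{\vee}]\cdot pr^*sp\,\pi^*\DR_y[\M].$$
By (2.1.1) this yields $0^!\DR_y[\Spc_{E_1}(\M)]=\La_y[E^0]\cdot f^!\DR_y[\M]$. Dividing by $\La_y[E^{-1}]$ proves Proposition~(2.4).
\msn
{\bf 2.5.~Proofs of Theorems~1 and 2.} By Proposition~(2.4), (2.2.2) and (1.2.1), the class (2.3.1) satisfies (6). It is independent of all choices by Lemma~(2.3). For Theorem~2 it remains to identify it with the sum (5), where $V=L^m\otimes W$. We restrict everything to $\Si$, which we may assume non-empty.
\sk
Let $q:B:=\Si\times\PP^r\to\Si$ be the projection, where $\PP^r$ is the space of lines in $W$. Put
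$$A:=L^m\boxtimes\OO(-1)\subset q^*V,\q Q:=q^*V/A,$$
$$z:=[L^{-1}],\q w:=z^m,\q x:=[\OO(-1)].$$
The natural map $\beta:A\to V$ is proper, and is an isomorphism off the zero sections. Hence $\Phi_V(\M)_a=\beta_*\Nc_a$ with $\Nc_a:=\beta^*\Phi_V(\M)_a$. The Koszul resolution of $A\subset q^*V$ gives $0_V^!\beta_*=q_*\bigl(\La_{-1}[Q^{\vee}]\cdot0_A^!\bigr)$. Therefore
$$\gamma_V\bigl(\Phi_V(\M)_a\bigr)=\frac{1-u}{(1-uw)^{r+1}}\,q_*\bigl(\La_{-1}[Q^{\vee}]\cdot\ep(\Nc_a)\bigr).
\leqno(2.5.1)$$
We claim that
$$\La_{-1}[Q^{\vee}]=(1-uw)^r\bigl(1-\eta(x)\bigr)\sum_{k=0}^r\eta(w)^k\,\eta(x)^{r-k}.
\leqno(2.5.2)$$
The left-hand side is a polynomial in $w$ over $K^0(\PP^r)$, so we may treat $w$ as an indeterminate. Then $1-w/x$ is not a zero divisor. Multiplying the left-hand side by it gives $(1-w)^{r+1}$. The same holds for the right-hand side, since $\eta(x)^{r+1}=0$ and
$$(1-w/x)\bigl(1-\eta(x)\bigr)=(1-uw)\bigl(\eta(w)-\eta(x)\bigr).$$
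This proves the claim. Setting $\mu_{k,a}:=q_*\bigl(\eta(x)^{r-k}(1-\eta(x))\,\ep(\Nc_a)\bigr)$, we get
$$\gamma_V\bigl(\Phi_V(\M)\bigr)=\kappa(w)\sum_{k,a}\eta(w)^k\,\mu_{k,a}.
\leqno(2.5.3)$$
\sk
Next apply Proposition~(1.4) with
$$(L_1,m_1,j_1)=(L,m,j),\q\q(L_2,m_2,j_2)=(\OO(1),-1,r-k).$$
The rational section used there is $\tau_{j,k}$. We take the extension $*$ across $H_2$, so that $n_2=-1$ for all $a$. Using (1.1.1) and (1.3.1), we find
$$\DR^{\spr}_u\bigl[(\iota_j)_?\,\varphi_{j,k}(\M),T_s\bigr]=\eta(z)^j\kappa(z)\sum_au^{1-a}z^{-n(a)}\mu_{k,a}.
\leqno(2.5.4)$$
Here $n(a):=\lceil ma\rceil-1$ if $m>0$, and $n(a):=\lfloor ma\rfloor$ if $m<0$.
\sk
The operator $\eta(z)$ is nilpotent on $\KK(\Si)$, so it can be substituted in (2). With $v:=u^{1/m}$, formula (1.3.1) and a direct calculation give
$$R_m(\eta(z))=\eta(w),\q\q\frac{\kappa(z)}{1-\theta_m\eta(z)}=\frac{1-v}{1-vz}.$$
The map $[\,\cdot\,]^{\rm int}$ is linear over Laurent series in $u$. By (2.5.4) the sum (5) is therefore
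$$\sum_{k,a}\,\Bigl[u^{1-a}\,\frac{1-v}{1-vz}\Bigr]^{\rm int}z^{-n(a)}\,\eta(w)^k\,\mu_{k,a}.$$
In view of (2.5.3), it is enough to show that
$$\Bigl[u^{1-a}\,\frac{1-v}{1-vz}\Bigr]^{\rm int}=z^{n(a)}\,\frac{1-u}{1-uz^m}.
\leqno(2.5.5)$$
For $m>0$ the left-hand side is
$$\sum_{i\ges0}z^i\bigl(u^{\lfloor1-a+i/m\rfloor}-u^{\lfloor1-a+(i+1)/m\rfloor}\bigr).$$
The $i$-th term vanishes unless $i=\lceil ma\rceil-1+lm$ for an integer $l\ges0$. In that case it equals $z^iu^l(1-u)$, and summing over $l$ gives (2.5.5). For $m<0$ we write
$$\frac{1-v}{1-vz}=z^{-1}\,\frac{1-v^{-1}}{1-v^{-1}z^{-1}},$$
and apply the previous case to $-m$ and $z^{-1}$. Theorem~2 is proved.
\sk
Take $Y$ to be a point and $\M=\Q_h$, and put $M_y(X):=td_{(1+y)*}M_f(\Q_h)$. This gives (3) and (4). By \cite[Proposition 1.4]{MSS2}, spectral Hirzebruch classes have no pole at $y=-1$, so $M_y(X)$ is a Laurent polynomial. The stalks of $\Spc_V$ are cohomology groups of Milnor fibers of $t$ on $\Pc$, and $\Pc$ is smooth outside $t=0$. A resolution shows that they satisfy $\Gr_F^p=0$ for $p<0$, as in the proof of \cite[Proposition 1.5]{MSS2}. By stratification and (1.1.4), the class (2.3.1) then contains no negative power of $y$. This completes the proof of Theorem~1.
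\msn
{\bf 2.6.~Zero schemes and hypersurfaces.} Let $X$ be the zero scheme of a section $s$ of a vector bundle $G$ on a smooth variety $P$, with $E=[G^{\vee}|_X\to\Omega^1_P|_X]$. Then $C_1=C\subset G|_X$, and $\Spc_{E_1}$ is the Verdier specialization of $\Q_{h,P}$. The space $\Pc$ is the closure of $\{s=tv,\,t\ne0\}$ in $G\times\C$. This is the description given in the introduction.
\sk
If $G=L^m$, we can take $V=G|_X$, so that $r=0$. The restriction of $\Spc_V$ to the section $s'^{\,m}_{j+1}$ is the nearby cycle complex of the function $s/s'^{\,m}_{j+1}$, see \cite{Ve}, \cite[2.30]{Sa2}. Nearby cycles commute with general hyperplane sections \cite{DMST}. Hence $\varphi_{j,0}$ is the vanishing cycle complex of this function on $\{s'_1=\cdots=s'_j=0,\,s'_{j+1}\ne0\}\subset P$. We thus recover \cite[Theorem 1]{MSS2}, without using the Thom-Sebastiani theorem.
\msn
{\bf Examples~2.7.} Let $\Theta_{j,k}$ denote the degree of the spectral class in (4).
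\sk
(i) Let $X$ be three times the exceptional curve of the blow-up of $\PP^2$ at a point. We can take $m=-3$ and $r=0$. Then $\Theta_{0,0}=\Theta_{1,0}=u^{1/3}+u^{2/3}$ and $c_{1,0}=1+u^{1/3}+u^{2/3}+u$. So (4) gives $5(1+u)$. Indeed $\chi(\OO_X)=6$, and the two genera are $6(1+u)$ and $1+u$.
\sk
(ii) Let $X\subset\PP^2$ be defined by the section $(x_1^2,x_1x_2)$ of $\OO(2)^{\oplus2}$. It is a line with an embedded point, and has virtual dimension $0$. With $m=2$ and $r=1$ we find
$$\Theta_{0,0}=1+u^{1/2}-u,\q\Theta_{1,0}=-1,\q\Theta_{1,1}=0.$$
So (4) gives $3-u=4-(1+u)$, in agreement with B\'ezout's theorem.
\sk
(iii) For the zero section of $\OO(1)^{\oplus2}$ on $\PP^2$, take $m=r=1$. Then (4) reads $1-(1+u+u^2)=\Theta_{0,0}+\Theta_{1,1}$, with $\Theta_{0,0}=-u^2$ and $\Theta_{1,1}=-u$. So the terms with $k>0$ cannot be omitted.
\bs\bs
\vbox{\centerline{\bf 3. Virtual Hodge numbers}
\bsn
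We prove Theorem~3 and Proposition~1. The main step connects $\psi_{\xi}$ with the nearby cycles of a given smoothing along a chain of rational curves.}
\msn
{\bf 3.1.~Proof of Theorem~3\,(i) and (ii).} The equality in (i) follows from Proposition~(2.4) and (1.2.2).
\sk
Say that a mixed Hodge module is a {\it polarized limit of weight} $w$ if it is equipped with the following two structures.
\skn
(a) A nilpotent endomorphism $N$ of type $(-1,-1)$, whose monodromy filtration centered at $w$ is the weight filtration.
\skn
(b) A self-duality of weight $w$, for which $N$ is skew-adjoint, and which induces polarizations on the primitive parts of the graded quotients.
\sk
Take $P$ to be a projective space. Then $\Spc(\Q_h)[\dim P]$ is the nearby cycle module of the intersection complex of $\Pc$. So it is a polarized limit of weight $\dim P$, see \cite[5.1--5.2]{Sa1}.
\sk
A non-characteristic pull-back, shifted by the relative dimension, preserves this structure and adds the relative dimension to $w$. The structure also descends as in (1.3). Indeed, the morphisms descend by full faithfulness, and the conditions can be checked on local sections of the torsor, which are non-characteristic. The restriction from $V$ to $X\times\{\xi\}$ is non-characteristic for general $\xi$. Following the steps of (2.2), the shift and the weight become $\rk E_0$ on $E_1$, then $d+\rk V$ on $V$, and finally $d$ on $X$. Thus $\psi_{\xi}[d]$ is a polarized limit of weight $d$. This proves (i).
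\sk
Since $X$ is projective, the $E_1$-term of the weight spectral sequence of a polarized limit is a polarized bigraded Hodge-Lefschetz structure with a compatible differential. The two operators are $N$ and an ample class. By \cite[4.2.2 and 5.3]{Sa1}, its cohomology $E_2=E_{\infty}$ is again such a structure. Hence hard Lefschetz holds, and the weight filtration of $H^k(X,\psi_{\xi})$ is the monodromy filtration centered at $k$.
\sk
Let $i^{p,q}$ be the mixed Hodge numbers of $H^k(X,\psi_{\xi})$. The last assertion and complex conjugation give $i^{p,q}=i^{k-q,k-p}=i^{k-p,k-q}$. Summing over $q$, we get $h_{\vir}^{p,k-p}=h_{\vir}^{k-p,p}$. Hard Lefschetz gives $h_{\vir}^{p,q}=h_{\vir}^{d-q,d-p}$. Finally $h_{\vir}^{p,q}=0$ for $p<0$, by stratification and the property of the stalks noted at the end of (2.5). This proves (ii).
\msn
{\bf 3.2.~Iterated nearby cycles.} Let $\J_k$ be the direct image, under the covering $\C^*\to\C^*$ of degree $k!$, of the unipotent logarithmic variation of mixed Hodge structure of rank $k$. These form an inductive system. For a function $t$, let $i$ and $j$ be the inclusions of $\{t=0\}$ and of its complement. There are natural morphisms of complexes of mixed Hodge modules
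$$i^*j_*(\M\otimes t^*\J_k)\to\psi_t\M,
\leqno(3.2.1)$$
which become isomorphisms on cohomology sheaves in the limit over $k$, see \cite{Be}, \cite{Sa3}.
\sk
Let $t_1,t_2$ be two functions. We now write $j$ and $i$ for the inclusions of $\{t_1t_2\ne0\}$ and of $\{t_1=t_2=0\}$. Put $\Psi_k:=i^*j_*(t_1^*\J_k\otimes t_2^*\J_k)$. Applying (3.2.1) twice, in either order, we get morphisms
$$\psi_{t_2}\psi_{t_1}\Q_h\longleftarrow\Psi_k\longrightarrow\psi_{t_1}\psi_{t_2}\Q_h.
\leqno(3.2.2)$$
They need not become isomorphisms in the limit. The next lemma repairs this by a toric modification of the base, an idea due to Sabbah \cite{Sab}.
\sk
Let $S$ be a smooth curve with a function $\sigma$ whose divisor is the point $0$. Let $\St\to S\times\C$ be obtained by repeatedly blowing up double points of the total transform of $\{\sigma t=0\}$. It corresponds to a regular subdivision of the quadrant ${\mathbb R}^2_{\ges0}$. We call the double points of the total transform on $\St$ its {\it corners}. At each corner there are coordinates $t_1,t_2$ which are Laurent monomials in $\sigma,t$.
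\msn
{\bf Lemma~3.3.} {\it Let $Z$ be a variety over $S\times\C$ such that $Z^*:=\{\sigma t\ne0\}$ is smooth. We can choose $\St$ so that, over every corner, the morphisms $(3.2.2)$ on $Z\times_{S\times\C}\St$ become isomorphisms on cohomology sheaves in the limit.}
\msn
{\it Proof.} The morphisms commute with proper direct images. By a resolution which is an isomorphism over $Z^*$, we may assume that $Z$ is smooth and that $\{\sigma t=0\}$ has simple normal crossings. Choose $\St$ so that its fan contains the ray through $({\rm ord}_D\,\sigma,{\rm ord}_D\,t)$ for every component $D$ of this divisor.
\sk
The assertion is now analytically local on $Z$. Locally $\sigma$ and $t$ are monomials times units. Their exponents define a linear map from an orthant ${\mathbb R}^n_{\ges0}$ to the quadrant. Pull the fan of $\St$ back to a subdivision of the orthant. Every ray of this subdivision maps onto a ray of the fan. This is clear for the new rays, and holds for the original ones by the choice of $\St$. Refine the subdivision to a simplicial one without adding rays. The corresponding toric modification of $Z$ is proper over $Z\times_{S\times\C}\St$, and is an isomorphism over $Z^*$.
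\sk
Each of its charts is a finite quotient of a smooth chart. The constant sheaf is a direct summand of the direct image of the constant sheaf under a finite quotient map. So it suffices to treat the smooth chart. There, at a point over a corner, each boundary coordinate divides exactly one of $t_1,t_2$. After absorbing units into the coordinates, $t_1$ and $t_2$ are monomials in disjoint sets of variables. By the K\"unneth formula, the three terms of (3.2.2) then all give $\psi_{t_1}\Q\boxtimes\psi_{t_2}\Q$ in the limit. Lemma~(3.3) follows.
\msn
{\bf 3.4.~Proof of Theorem~3\,(iii).} Let $\Xc\to S$ be a smoothing. Shrinking $S$, choose $\sigma$ as above and an embedding $\Xc\subset P=\PP^n\times S$. Form $\Pc$, $C$ and $\rho$ as in (2.1) for the morphism $\Xc\to S$. Let $C_0$ be the fiber of $C$ over $0\in S$. It is a cone over $X$ and contains the normal cone of $X\subset\PP^n$.
\sk
Restricting $\rho$ over $0$, the construction (2.2) attaches to each invariant complex $\F$ on $C_0$ a complex $\F_V$ on $V=X\times W$, where $W=\Gamma(X,\Ob)$. This does not require sections of $\Ob$ to extend to $\Xc$. Let $h(\F)$ be the collection of numbers
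$$\dim\Gr_F^pH^k(X\times\{\xi\},\F_V)\q\h{for general}\,\,\,\xi\in W.$$
For an invariant complex $\G$ on $C_0\times\C^*$, with $b$ the coordinate of $\C^*$, we have
$$h(\psi_b\G)=h(\G|_{b=c})\q\h{for general}\,\,\,c\in\C^*.
\leqno(3.4.1)$$
Indeed, $\psi_b$ commutes with the smooth pull-backs and descents of (2.2). It commutes with restriction to a general $\xi$, and with the proper direct image along $X$. So the left-hand side is computed by the limits of the variations which compute the right-hand side, and passing to the limit preserves $\dim\Gr_F^p$.
\sk
Apply Lemma~(3.3) to $Z=\Pc$. The total transform of $\{\sigma t=0\}$ is a chain $D_0,D_1,\dots,D_{l+1}$. Here $D_0$ and $D_{l+1}$ are the proper transforms of $\{t=0\}$ and $\{\sigma=0\}$, and the other components are exceptional. The fiber of $\Pc\times_{S\times\C}\St$ over a corner, or over any point of an exceptional curve, is $C_0$. At the corner $D_i\cap D_{i+1}$, number the coordinates so that $D_i=\{t_1=0\}$, and put
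$$\F'_i:=\psi_{t_2}\psi_{t_1}\Q_h,\q\q\F''_i:=\psi_{t_1}\psi_{t_2}\Q_h\q\q(i\in[0,l]).$$
The automorphisms (2.2.1) fix $\sigma$ and $t$, so they lift to $\Pc\times_{S\times\C}\St$ over $\St$. Hence these complexes, the intermediate nearby cycles, and the $\Psi_k$ are all invariant. We compare them in four steps.
\sk
{\it The first corner.} Here $t_2=\sigma$. Over $\sigma\ne0$ the morphism $\Xc\to S$ is smooth, so $\Pc\to S\times\C$ is smooth and $C_1=E_1$. Therefore $\F'_0=\psi_{\sigma}\Q_{h,C}$, and $(\F'_0)_V$ is the pull-back of $\psi_{\sigma}\Q_{h,\Xc}$. Thus $h(\F'_0)$ consists of the Hodge numbers of the general fiber of $\Xc\to S$.
\sk
{\it Crossing a corner.} Apply the functor $\F\mapsto H^{\bullet}(X\times\{\xi\},\F_V)$ to (3.2.2). We get morphisms of mixed Hodge structures. The stalks of $\F_V$ are stalks of $\F$ or zero, and $X$ is compact. So Lemma~(3.3) shows that both morphisms become bijective in the limit. Hence $h(\F'_i)=h(\F''_i)$.
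\sk
{\it Moving along $D_i$ for $i\in[1,l]$.} Let $t_1,t_2$ be the coordinates at $D_i\cap D_{i+1}$. Those at $D_{i-1}\cap D_i$ are $t_2^{-1}$ and $t_2^et_1$ for some integer $e$. Nearby cycles commute with restriction to a general slice $\{t_2=c\}$. By (3.4.1) we get
$$h(\F'_i)=h(\psi_{t_1}\Q_h),\q\q h(\F''_{i-1})=h(\psi_{c^et_1}\Q_h),$$
where both nearby cycle complexes are taken on this slice. The complexes $\psi_{bt_1}\Q_h$ for $b\in\C^*$ are the fibers of one complex on $C_0\times\C^*$, which is topologically locally constant in $b$. Their cohomology groups therefore form variations of mixed Hodge structure on $\C^*$. Hence $h(\F''_{i-1})=h(\F'_i)$.
\sk
{\it The last corner.} Here $t_1=t$. Over $t\ne0$ we have $\Pc=\PP^n\times S\times\C^*$, so $\psi_{t_2}\Q_h$ is the constant module on $\PP^n\times\{0\}\times\C^*$. The closure of this set in $\Pc$ is the deformation space of $X\subset\PP^n$. Thus $\F''_l$ is the Verdier specialization of $\Q_{h,\PP^n}$ along $X$, and $h(\F''_l)$ consists of the $h^{p,q}_{\vir}$.
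\sk
Together these steps give $h(\F'_0)=h(\F''_l)$, which completes the proof of Theorem~3. Corollary~1 follows, because the cotangent complex of a flat family of local complete intersections is a perfect obstruction theory restricting to that of each fiber.
\msn
{\bf 3.5.~Proof of Proposition~1.} By a deformation invariant we mean a number which is constant on the fibers of every projective morphism to a smooth connected curve with a perfect obstruction theory. The virtual $\chi_y$-genus has this property by \cite{FG}. It remains to prove the converse, which is trivial for $d=0$.
\sk
Let $B$ be an elliptic curve and $A$ a line bundle of order two on it. Put $P:=\PP(\OO_B\oplus A)$, with its two disjoint sections $B_0,B_{\infty}$. The pencil spanned by $2B_0$ and $2B_{\infty}$ contains an elliptic curve $B'$, the double cover of $B$ defined by $A$. Set
$$G_1:=\OO_P(B'),\q\q G_2:=\OO_P(B_0+B_{\infty}).$$
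Multiplying their equations by a parameter, we deform $B'$ and $B_0\sqcup B_{\infty}$ to the zero schemes of the zero sections of $G_1$ and $G_2$. These two line bundles differ by the pull-back of $A$. So they lie in one family over ${\rm Pic}^0(B)$, which connects the two zero schemes.
\sk
Consequently, for every projective manifold $Z$ of dimension $d-1$, a deformation invariant takes the same value on $B'\times Z$ and on two disjoint copies of $B\times Z$. If it is linear in the Hodge numbers, it must vanish on $B\times Z$. By Kotschick and Schreieder \cite{KoSc}, the ring of Hodge polynomials is spanned by projective manifolds, and the kernel of $\chi_y$ on it is the ideal generated by an elliptic curve. So the invariant factors through $\chi_y$, and Proposition~1 is proved.

\end{document}
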